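# Sharp conditions for hyperbolic chaos at blinking coupling of noisy oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Fokker–Planck equation for weakly forced noisy phase oscillators whose coupling alternately creates one and $n$ clusters. For $n=2$, Kuptsov, Kuznetsov, and Pikovsky found numerical evidence of a Smale–Williams attractor. We prove that this attractor exists in the untruncated equation at slow blinking, and we find asymptotically sharp boundaries of its domain. The limiting map for the cluster phase is obtained explicitly at all supercritical couplings. For $n=2$ it is in general not the Bernoulli map. It is expanding exactly when $1+e^{3c\epsilon T/2}<3\mu<9$, where $\epsilon$ is the force, $T$ is the period, and $c,\mu$ are explicit functions of the couplings. Beyond the first boundary chaos gives way to periodic locking, and beyond the second the map folds. For $n\ge3$ a hyperbolic attractor occurs at all supercritical couplings.

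## I. INTRODUCTION

Large populations of noisy oscillators with global coupling obey a nonlinear Fokker–Planck equation [1,2]. For a constant attractive coupling much is known rigorously about this equation, including its synchronized states and their spectral gap [3], its global attractor [4], and its response to weak forces [5]. Phase transitions for coupling with higher harmonics are treated in Ref. [6]. In these regimes the mean fields are eventually stationary or periodic.

Chaotic mean fields are harder to establish. A useful mechanism is due to Kuznetsov [7]: two modes are excited in turn, and their phase is multiplied by an integer in each cycle. For his four-dimensional system, Wilczak gave a computer-assisted proof of a hyperbolic Smale–Williams attractor [8]. The mechanism has also been observed numerically in deterministic ensembles [9] and in pattern-forming media [10,11].

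Kuptsov, Kuznetsov, and Pikovsky [12] applied it to a noisy ensemble whose coupling blinks between the first and second harmonics. They obtained the map $\theta\mapsto-2\theta$ for the cluster phase by a qualitative argument, and tested hyperbolicity numerically in a ten-mode truncation. To our knowledge, neither a proof nor a criterion for chaos has been given for this model.

In this paper we give both. The qualitative argument leaves out effects that stay finite however weak the force and however slow the blinking. We compute them exactly and show that they confine the attractor to an explicit window of parameters. In particular, supercritical couplings do not suffice for chaos. We also show that the restriction on the couplings is specific to two clusters.

Reducing a return map to a circle map in a singular limit is a known idea. Turaev and Shilnikov obtained solenoids this way at the blue sky catastrophe (see Ref. [13]), and Lu, Wang, and Young obtained nonuniformly hyperbolic attractors in forced parabolic equations [14]. A different scenario for the destruction of a solenoid is described in Ref. [15].

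## II. ENSEMBLE WITH BLINKING COUPLING

### A. Basic equations

Fix $n\ge2$ and put $p=n+1$. The phases obey

$$\dot\phi_k=\epsilon\sin p\phi_k+\frac{\kappa_m}{K}\sum_{j=1}^K\sin m(\phi_j-\phi_k)+\xi_k(t),$$

with independent white noises, whose intensity is set to one by rescaling time. The active harmonic is $m=1$ in the first half of each period $T=2\tau$ (stage 1) and $m=n$ in the second half (stage 2). The model of Ref. [12] is the case $n=2$.

We study the thermodynamic limit

$$\partial_tv=\tfrac12\partial_\phi^2v-\partial_\phi\big(vJ_m[v]\big)+\epsilon\mathcal Bv, \tag{1}$$

where

$$J_m[v]=\kappa_m\int\sin m(\psi-\phi)\,v(\psi)\,d\psi,\qquad \mathcal Bv=-\partial_\phi(v\sin p\phi).$$

The order parameters $A_\ell=\int ve^{i\ell\phi}d\phi$ satisfy

$$\dot A_\ell=\frac\ell2\Big[\kappa_m(A_mA_{\ell-m}-A_{-m}A_{\ell+m})+\epsilon(A_{\ell+p}-A_{\ell-p})\Big]-\frac{\ell^2}2A_\ell. \tag{2}$$

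Throughout, the couplings are fixed and supercritical: $\kappa_1>1$ and $\kappa_n>n$.

The phase space consists of functions of unit integral in the Sobolev space $H^1$, with norm $\|\cdot\|$. Let $S_m(t)$ be the evolution operator of Eq. (1). It is smoothing, and it is defined for all $t\ge0$ on probability densities. Since the equation is polynomial, on finite time intervals $S_m(t)$ extends holomorphically to nearby complex $v$ and $\epsilon$ [16, Ch. 3].

The operator $S_m(t)$ is also injective. Indeed, the difference $d$ of two solutions satisfies $\|\partial_td-\frac12\partial_\phi^2d\|_{L^2}\le C\|d\|$, which implies backward uniqueness [17].

Our object is the stroboscopic map at the end of stage 1,

$$P=S_1(\tau)\circ S_n(\tau).$$

### B. Cluster states at constant coupling

Let $\epsilon=0$. The stationary densities are $\bar v=1/2\pi$ and the circle $\mathcal C_m$ of states

$$q_{m,\theta}(\phi)=\frac{e^{x_m\cos m(\phi-\theta)}}{2\pi I_0(x_m)},\qquad x_m=\frac{2\kappa_m}{m}\frac{I_1(x_m)}{I_0(x_m)}>0, \tag{3}$$

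where $I_j$ are modified Bessel functions and the root $x_m$ is unique [3]. At stage 1 the uniform state has the growth rate

$$\lambda=(\kappa_1-1)/2 .$$

Every density with $A_m\ne0$ approaches $\mathcal C_m$ (cf. [4]). Indeed, orbits are precompact and the free energy $\frac12\int v\ln v-\kappa_m|A_m|^2/2m$ is a strict Lyapunov function. Hence an orbit approaches either $\bar v$ or $\mathcal C_m$. By Eq. (2), $A_m$ never vanishes and $|A_m|$ grows near $\bar v$, which excludes the first option.

If, in addition, the density is symmetric under reflection about $\theta$ and $e^{-im\theta}A_m>0$, both properties persist. Its limit is then $q_{m,\theta}$.

Let $L_\theta$ be the linearization at $q_{m,\theta}$, acting on functions of zero mean. For $m=1$ it is self-adjoint with compact resolvent for the scalar product

$$\langle u_1,u_2\rangle=\int \frac{U_1U_2}{q_{1,\theta}}\,d\phi,\qquad U_j'=u_j,\quad \int \frac{U_j}{q_{1,\theta}}\,d\phi=0. \tag{4}$$

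Its zero eigenvalue is simple, with eigenfunction $\partial_\theta q_{1,\theta}$, and all other eigenvalues are negative [3].

For $m=n$ we split a function into its *cluster part*, made of the modes divisible by $n$, and its *transverse part*, made of the others. On cluster parts, the substitution $\phi\to n\phi$ reduces $L_\theta$ to the previous case. On transverse parts $J_n$ vanishes, so $L_\theta y=\frac12\partial_\phi[q\,\partial_\phi(y/q)]$ with $q=q_{n,\theta}$. This operator is self-adjoint in $L^2(d\phi/q)$. Its top eigenvalue is $-\gamma$, where

$$\gamma=\min_{f\ \mathrm{transverse}}\frac{\int q\,(f')^2\,d\phi}{2\int q\,f^2\,d\phi}>0 .$$

Thus on both circles $L_\theta$ has a simple zero eigenvalue and a spectral gap.

## III. CLUSTER EXCHANGE AND THE DOMAIN OF CHAOS

We consider any sequence of parameters such that

$$\tau\to\infty,\qquad \epsilon\tau\to s\in[0,\infty),\qquad \epsilon\,e^{\min(\lambda,\gamma)\tau}\to\infty. \tag{5}$$

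"Eventually" means for all sufficiently late terms of the sequence. In this section we compute the phase map and state the results. The computation is justified in Sec. IV.

### A. The phase map

Start from $q_{1,\theta}$. Stage 2 produces $q_{n,\theta}+\epsilon h_\theta$, where

$$h_\theta=-\frac2p\,q_{n,\theta}\cos p\phi \tag{6}$$

is the linear response to the force.

At stage 1 the $n$ clusters dissolve by diffusion, with modes $w_\ell(t)=A_\ell(q_{n,\theta})e^{-\ell^2t/2}$. Meanwhile the first mode grows. Putting $A_1=\epsilon e^{\lambda t}Z$ in Eq. (2), we get to leading order

$$\dot Z=-\frac{\kappa_1}2w_2Z^*+\frac12e^{-\lambda t}(w_{n+2}-w_{-n}),\qquad Z(0)=-\frac{w_{n+2}(0)+w_{-n}(0)}p. \tag{7}$$

The new cluster appears at the phase of $\zeta(\theta)=Z(\infty)$. We write $r=I_1(x_n)/I_0(x_n)$ and $r_2=I_2(x_n)/I_0(x_n)$, so that $0<r_2<r<1$.

For $n\ge3$ we have $w_2=w_{n+2}=0$, and

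$$\zeta=-r\Big(\frac1p+\frac1{2\lambda+n^2}\Big)e^{-in\theta}. \tag{8}$$

For $n=2$ both of these modes are present. With $Z=e^{i\theta}(X+iY)$ and $\beta=\kappa_1r/4$, Eq. (7) separates:

$$\begin{aligned}
\dot X&=-2\beta e^{-2t}X-\tfrac12e^{-\lambda t}(re^{-2t}-r_2e^{-8t})\cos3\theta, & X(0)&=-\tfrac13(r+r_2)\cos3\theta,\\
\dot Y&=2\beta e^{-2t}Y+\tfrac12e^{-\lambda t}(re^{-2t}+r_2e^{-8t})\sin3\theta, & Y(0)&=\tfrac13(r-r_2)\sin3\theta .
\end{aligned}$$

Integrating with the variable $\xi=e^{-2t}$, we find

$$\zeta=e^{i\theta}(-a\cos3\theta+ib\sin3\theta), \tag{9}$$

where

$$\begin{aligned}
a&=\frac{r+r_2}3e^{-\beta}+\frac14\int_0^1\xi^{\lambda/2}(r-r_2\xi^3)e^{-\beta\xi}d\xi,\\
b&=\frac{r-r_2}3e^{\beta}+\frac14\int_0^1\xi^{\lambda/2}(r+r_2\xi^3)e^{\beta\xi}d\xi .
\end{aligned} \tag{10}$$

Both numbers are positive, and we set

$$\mu=b/a .$$

Equation (9) gives the Bernoulli map $\theta\mapsto\pi-2\theta$ only if $\mu=1$.

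During the rest of stage 1 the force moves the cluster according to

$$\dot\theta=\epsilon c\sin p\theta,\qquad c=\frac{I_p(x_1)/I_0(x_1)}{1-I_0(x_1)^{-2}}. \tag{11}$$

This is an instance of the phase reduction of Ref. [5]. Let $D_s$ be the flow of Eq. (11) over the time $s/\epsilon$. The complete phase map is

$$F(\theta)=D_s\big(\arg\zeta(\theta)\big). \tag{12}$$

**Theorem 1.** *In the limit (5), $P(q_{1,\theta})\to q_{1,F(\theta)}$ uniformly in $\theta$, together with the derivative in $\theta$.*

### B. Thresholds

The map $F$ has degree $-n$ and fixes the $p$ points $\theta=(2j+1)\pi/p$. Their multiplier is $-\Gamma$, where

$$\Gamma=\begin{cases}(3\mu-1)e^{-3cs},&n=2,\\ n\,e^{-pcs},&n\ge3.\end{cases} \tag{13}$$

Note that $\Gamma>-1$. By the *solenoid of degree $-n$* we mean the shift on two-sided orbits of $\theta\mapsto-n\theta$.

**Theorem 2.** *In the limit (5) there is a closed tubular neighborhood $U$ of $\mathcal C_1$ for which the following holds eventually. The map $P$ takes $U$ into itself, and the maximal invariant set $\Lambda\subset U$ is compact and attracts all orbits in $U$. Moreover:*

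*(i) If $\Gamma>1$, and either $n\ge3$ or $\mu<3$, then $\Lambda$ is uniformly hyperbolic with one unstable direction. The map $P|_\Lambda$ is topologically conjugate to the solenoid of degree $-n$, and so has entropy $\ln n$.*

*(ii) If $\Gamma<1$, and either $n\ge3$ or $\mu<3$, then $P$ has $p$ stable fixed points. The union of their basins is open and dense in $U$.*

*(iii) If $n=2$ and $\mu>3$, then $F$ has folds, and $P|_\Lambda$ is not conjugate to the solenoid of degree $-2$.*

*For each fixed $\varrho>0$, eventually every initial density with $|A_1(0)|\ge\varrho$ lies in $U$ at time $\tau$.*

Apart from boundary cases, the Smale–Williams attractor of Ref. [12] therefore exists in the limit (5) if and only if

$$\frac23<\mu<3\qquad\text{and}\qquad \lim\epsilon T<\frac{2\ln(3\mu-1)}{3c}. \tag{14}$$

For $n\ge3$ the only condition is $\lim\epsilon T<2\ln n/(pc)$.

For $n=2$ and $\gamma<\lambda$, the lower bound on the force in (5) is sharp as well. We shall see that $\gamma<1/2$ for $n=2$, so this covers all $\kappa_1\ge2$.

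**Theorem 3.** *Let $n=2$ and $\gamma<\lambda$. If $\tau\to\infty$ and $0\le\epsilon e^{\gamma\tau}\to0$, then eventually a neighborhood of $\mathcal C_1$ is attracted to an invariant circle, on which $P$ has zero entropy.*

### C. Examples

All three cases of Theorem 2 occur for $n=2$, already at $s=0$.

*Weak two-cluster coupling.* As $\kappa_2\downarrow2$ at fixed $\kappa_1$, both $\beta$ and $r_2/r$ tend to zero. Hence $\mu\to1$, and case (i) holds.

*Strong two-cluster coupling.* Take $\kappa_1=1.3$, as in Ref. [12], and let $\kappa_2\to\infty$. Then $r,r_2\to1$ and $\beta\to0.325$. The inequalities $e^{-\beta\xi}\ge e^{-\beta}$ and $e^{\beta\xi}\le1+(e^\beta-1)\xi$ give, for the limiting values,

$$a\ge e^{-\beta}\Big[\frac23+\frac14\Big(\frac1{1.075}-\frac1{4.075}\Big)\Big]>0.60,$$

$$b\le\frac14\Big[\frac1{1.075}+\frac1{4.075}+(e^\beta-1)\Big(\frac1{2.075}+\frac1{5.075}\Big)\Big]<0.36 .$$

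So $\mu<2/3$ for all sufficiently large $\kappa_2$, and case (ii) holds.

*Strong one-cluster coupling.* As $\kappa_1\to\infty$ at fixed $\kappa_2$, we have $a<1$ and $b\to\infty$. This gives case (iii).

The simulations of Ref. [12] used $\kappa_1=1.3$, $\kappa_2=2.3$, and $\epsilon T=1.5$. A few terms of the power series in Eqs. (3), (10), and (11) give $a\approx0.274$, $b\approx0.272$, and $c\approx0.087$. The effects of $w_2$ and $w_4$ nearly cancel at these couplings, and the bound on $\epsilon T$ in (14) is about $5.3$. This agrees with the nearly linear expanding map reported there.

## IV. PROOFS AND CHARACTERIZATION OF THE DYNAMICS

We estimate solutions for complex initial data. Cauchy's inequalities then bound all derivatives with respect to the data. Constants $C$ do not depend on $\epsilon$ or $\tau$.

### A. Motion near a cluster state

**Lemma 1.** *Let $\mathcal K$ be a compact set of probability densities with $A_m\ne0$, and let $s_0>0$.*

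*(a) There is a complex neighborhood of $\mathcal K$ on which $S_m(t)$ is holomorphic and uniformly bounded, for all small $\epsilon$ and $|\epsilon|t\le s_0$. For $m=n$ the number $\epsilon$ may be complex.*

*(b) On this neighborhood, $S_m(t)v=q_{m,\vartheta}+o(1)$ uniformly as $t\to\infty$ with $|\epsilon|t\le s_0$. The phase $\vartheta$ depends on $v,t,\epsilon$ and is real for real data. For $m=n$ the transverse part of $S_n(t)v$ is*

$$\epsilon h_\vartheta+O(e^{-\gamma t})+o(|\epsilon|). \tag{15}$$

*(c) At $\epsilon=0$ each $v\in\mathcal K$ tends to a state $q_{m,\Theta(v)}$. If $t\to\infty$ and $\epsilon t\to s$, then, uniformly on $\mathcal K$, $\vartheta\to D_s(\Theta(v))$ for $m=1$ and $\vartheta\to\Theta(v)$ for $m=n$.*

*Proof.* We drop the index $m$ from $q$. Write the projection onto the kernel of $L_\theta$ as $\Psi_\theta(\cdot)\,\partial_\theta q_\theta$, and put $V(\theta)=\Psi_\theta(\mathcal Bq_\theta)$.

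For $m=n$ the function $\mathcal Bq_\theta$ is transverse, so $V=0$. For $m=1$ the primitive of $\partial_\theta q_\theta$ in Eq. (4) is $1/(2\pi I_0^2)-q_\theta$, with Bessel functions taken at $x_1$. Hence

$$\langle\partial_\theta q_\theta,\partial_\theta q_\theta\rangle=1-I_0^{-2},\qquad \langle\mathcal Bq_\theta,\partial_\theta q_\theta\rangle=(I_p/I_0)\sin p\theta,$$

and $V=c\sin p\theta$.

Let $h_\theta\in\ker\Psi_\theta$ solve $L_\theta h_\theta+\mathcal Bq_\theta=V\partial_\theta q_\theta$. For $m=n$, substitution shows that this is the function (6). All these objects are holomorphic in a strip around the real $\theta$ axis. Near $\mathcal C_m$ the implicit function theorem gives a holomorphic decomposition

$$v=q_\theta+\epsilon h_\theta+u,\qquad \Psi_\theta(u)=0.$$

To first order in $(u,\epsilon)$, the solution with this initial value is $q_\theta+\epsilon h_\theta+\epsilon tV\partial_\theta q_\theta+e^{tL_\theta}u$. Divide the time into equal steps $\Delta\in[t_0,2t_0]$. Taylor's formula gives

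$$\begin{aligned}
\theta_{j+1}&=\theta_j+\epsilon\Delta V(\theta_j)+O(\|u_j\|^2+|\epsilon|^2),\\
u_{j+1}&=e^{\Delta L_{\theta_j}}u_j+O(\|u_j\|^2+|\epsilon|^2).
\end{aligned} \tag{16}$$

Choose $t_0$ large, and then the strip thin, so that $e^{\Delta L_\theta}$ has norm at most $1/4$ on $\ker\Psi_\theta$. For small $u_0$ and $\epsilon$ we get

$$\|u_j\|\le2^{-j}\|u_0\|+C|\epsilon|^2$$

as long as $\theta_j$ stays in the strip.

The first line of Eq. (16) is an Euler scheme for $\dot\theta=\epsilon V(\theta)$. For $|\epsilon|t\le s_0$ its total error is $O(\|u_0\|^2+|\epsilon|)$. Over this time the exact flow enlarges $|\mathrm{Im}\,\theta|$ by at most a bounded factor. So $\theta_j$ does stay in the strip if the initial point is close enough to $\mathcal C_m$.

At $\epsilon=0$ these estimates show that $\mathcal C_m$ is stable and that nearby orbits converge exponentially to its points. By Sec. II B and compactness, one fixed time brings $\mathcal K$ as close to $\mathcal C_m$ as required. The same holds for a small complex neighborhood of $\mathcal K$ and small $\epsilon$. This proves (a) and the first part of (b). Taking this fixed time arbitrarily large proves (c).

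It remains to prove Eq. (15). Let $y_j$ be the transverse part of $u_j$. At $\epsilon=0$ the functions with no transverse part form an invariant set. The transverse part of the remainder in Eq. (16) therefore vanishes when $y_j=0$ and $\epsilon=0$, so

$$y_{j+1}=e^{\Delta L_{\theta_j}}y_j+O\big(d_j(\|y_j\|+|\epsilon|)\big),\qquad d_j=2^{-j}+|\epsilon|.$$

Let $\Pi_\theta$ be the spectral projection for the eigenvalue $-\gamma$ in the transverse space. The identity $e^{\Delta L_\theta}\Pi_\theta=e^{-\gamma\Delta}\Pi_\theta$ continues analytically to complex $\theta$. Use the norm $|y|_\theta=\|\Pi_\theta y\|+\|y-\Pi_\theta y\|$. For large $t_0$ and a thin strip, the corresponding norm of $e^{\Delta L_\theta}$ is at most $e^{-\gamma\Delta}$. Since $|\theta_{j+1}-\theta_j|\le Cd_j$, we obtain

$$|y_{j+1}|_{\theta_{j+1}}\le e^{-\gamma\Delta}(1+Cd_j)|y_j|_{\theta_j}+C|\epsilon|d_j .$$

The sum of the $d_j$ is bounded because $|\epsilon|t\le s_0$. After $N=t/\Delta$ steps,

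$$\|y_N\|\le Ce^{-\gamma t}+C|\epsilon|\sum_{j<N}e^{-\gamma\Delta(N-j)}d_j=O(e^{-\gamma t})+o(|\epsilon|).\qquad\square$$

### B. Passage near the uniform state

Consider stage 1 with initial value $w^0+\nu\eta^0$. Here $w^0$ has unit integral and no transverse part, and $\eta^0$ has zero mean. Let $\nu\to0$, with $0\le\epsilon\le\nu$ and $\epsilon/\nu\to\omega$.

**Lemma 2.** *Let $(w^0,\eta^0)$ range over a bounded complex set. For small fixed $\rho>0$, the solution exists and is uniformly bounded up to $t_*=\lambda^{-1}\ln(\rho/\nu)$.*

*Suppose further that the data are real, with $w^0\to q_{n,\theta}$ and $A_1(\eta^0)\to Z_0(\theta)$ uniformly in $\theta$, where $Z_0$ is continuous. Let $\zeta(\theta)=Z(\infty)$ for Eq. (7), taken with initial value $Z_0$ and with its source term multiplied by $\omega$. If $\zeta$ never vanishes and $\rho$ is small, then $v(t_*)\to W(\theta)$ uniformly. Here $W$ is a continuous family of positive densities, symmetric about $\arg\zeta$, with $A_1(W)/\zeta>0$.*

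*Proof.* Let $w(t)$ be the solution of $\partial_tw=\frac12\partial_\phi^2w$ starting from $w^0$. Then $J_1[w]=0$ and $\|w-\bar v\|\le Ce^{-2t}$. Write $v=w+z\eta$ with $z=\nu e^{\lambda t}$. Equation (1) becomes

$$\partial_t\eta=(\bar L-\lambda)\eta-\partial_\phi Q,$$

$$Q=(w-\bar v)J_1[\eta]+z\eta J_1[\eta]+\Big(\frac\epsilon\nu e^{-\lambda t}w+\epsilon\eta\Big)\sin p\phi .$$

The linearization $\bar L$ at $\bar v$ equals $\lambda$ on the modes $\pm1$ and $-\ell^2/2$ on the other modes $\ell$. Let $\eta_>$ consist of the modes $|\ell|\ge2$ of $\eta$. Integration by parts and Young's inequality give

$$\frac d{dt}\|\eta\|^2\le2\|Q\|\|\eta\|+\|Q\|^2,\qquad \frac d{dt}\|\eta_>\|^2\le-2\lambda\|\eta_>\|^2+\|Q\|^2. \tag{17}$$

Since $H^1$ is an algebra,

$$\|Q\|\le C\big(e^{-2t}+e^{-\lambda t}+\nu+z\|\eta\|\big)(1+\|\eta\|).$$

As long as $\|\eta\|\le1/\rho$ and $t\le t_*$, the first bracket and its time integral are bounded independently of $\nu$ and $\rho\le1$. Gronwall's inequality gives $\|\eta\|\le C$, with $C$ independent of $\rho$. For $\rho<1/C$ this bound therefore holds up to $t_*$. The first claim follows, and so does the estimate $\|Q\|\le C(e^{-2t}+e^{-\lambda t}+z)$.

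For real data, $A_1(\eta)$ obeys Eq. (7) with the modes of $w(t)$, a factor $\epsilon/\nu$ in the source, and an error $O(z)$. All coefficients are integrable in time. Fix $z_0\le\rho$. At the time when $z=z_0$, we thus have $A_1(\eta)=\zeta+O(z_0)+o(1)$. By Eq. (17), also $\|\eta_>\|=O(z_0)+o(1)$. At this time, therefore,

$$v=\bar v+\frac{z_0}\pi\mathrm{Re}(\zeta e^{-i\phi})+O(z_0^2)+o(1). \tag{18}$$

Start an unforced solution at this moment from the first two terms of Eq. (18), and let $W_{z_0}$ be its value at $t_*$. By the estimate just proved, it stays within $Cz$ of $\bar v$. Its difference $d$ from $v$ satisfies $\partial_td=\bar Ld-\partial_\phi Q_d$ with $\|Q_d\|\le Cz\|d\|+o(1)$. The remaining time $\lambda^{-1}\ln(\rho/z_0)$ is fixed, and the same energy estimate bounds the amplification by $C\rho/z_0$. Hence

$$\limsup\,\sup_\theta\|v(t_*)-W_{z_0}\|\le Cz_0 .$$

It follows that $W_{z_0}$ is uniformly Cauchy as $z_0\to0$, and that $v(t_*)$ converges to its limit $W$. Each $W_{z_0}$ is continuous in $\theta$ and symmetric about $\arg\zeta$, so $W$ is too. Finally, Eq. (18) with $z_0=\rho$ gives $W>0$ and $A_1(W)=\rho\zeta+O(\rho^2)$. By symmetry $A_1(W)/\zeta$ is real, so it is positive. $\square$

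### C. The stroboscopic map

*Proof of Theorem 1.* Apply Lemma 1 with $m=n$ and $\mathcal K=\mathcal C_1$. By reflection symmetry, $\Theta(q_{1,\theta})=\theta$ modulo $2\pi/n$. Since $e^{-\gamma\tau}=o(\epsilon)$, Eq. (15) gives

$$S_n(\tau)v=w^0+\epsilon\eta^0,$$

with $(w^0,\eta^0)$ bounded and holomorphic on a fixed complex neighborhood of $\mathcal C_1$. For $v=q_{1,\theta}$ this pair tends to $(q_{n,\theta},h_\theta)$.

Next apply Lemma 2 with $\nu=\epsilon$. The number $\zeta$ is given by Eq. (8) or (9) and does not vanish. The maps $S_1(t_*)S_n(\tau)$ are bounded and holomorphic, hence uniformly Lipschitz on a smaller neighborhood. They send $q_{1,\theta}$ to $W(\theta)+o(1)$. So they eventually send a fixed complex neighborhood of $\mathcal C_1$ into the neighborhood of $\mathcal K=\{W(\theta)\}$ provided by Lemma 1 for $m=1$.

By (5), $\tau-t_*\to\infty$ and $\epsilon(\tau-t_*)\to s$. Also $\Theta(W)=\arg\zeta$, by symmetry. Lemma 1 now shows the following.

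1. The maps $P$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $\mathcal C_1$.
2. For real $v$ in this neighborhood, $\mathrm{dist}(Pv,\mathcal C_1)\to0$ uniformly.
3. $P(q_{1,\theta})\to q_{1,F(\theta)}$ uniformly.

Property 1 bounds the second derivatives, so uniform convergence implies $C^1$ convergence. $\square$

These properties also give a normal form. For a small fixed $\delta$, take as coordinates

$$\theta=\arg A_1(v),\qquad u=\delta^{-1}\big(|A_1(v)|-|A_1(q_{1,\theta})|,\ (v-q_{1,\theta})_>\big),$$

and let $U=\{\|u\|\le1\}$. This tube consists of positive densities. On it,

$$P(\theta,u)=\big(F(\theta)+f_1(\theta,u),\ f_2(\theta,u)\big),\qquad \limsup\|f_1\|_{C^1}\le C\delta,\quad \|f_2\|_{C^1}\to0. \tag{19}$$

The bound on $f_2$ follows from properties 1 and 2. For $f_1$, Theorem 1 gives $f_1(\cdot,0)\to0$ in $C^1$. Property 1 bounds $\partial_uf_1$ and $\partial_u\partial_\theta f_1$ by $C\delta$.

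### D. Expansion of the circle map

The condition $|F'|>1$ fails in part of the domain (14). To reach its exact boundary we use the metric $d\chi/|\sin\chi|$, where $\chi=p\theta-\pi$.

In this variable the drift (11) is $\dot\chi=-\epsilon pc\sin\chi$. Its flow map $D$ satisfies $\tan(D(\chi)/2)=e^{-pcs}\tan(\chi/2)$ and preserves the metric. The map $F$ becomes

$$H(\chi)=-D(g(\chi)),\qquad g(\chi)=\begin{cases}3\arctan(\mu\tan\chi)-\chi,&n=2,\\ n\chi,&n\ge3,\end{cases}$$

with the continuous branch of the arctangent.

For $n=2$ the function $g$ is odd, $g(\chi+\pi)=g(\chi)+2\pi$, and $g(\pi/2)=\pi$. It is therefore enough to study $[0,\pi/2]$. There $g'$ varies monotonically from $3\mu-1$ to $3/\mu-1$.

**Lemma 3.** *Let $n=2$ and $\mu>0$. If $0<\chi<\pi/2$ and $0<g(\chi)<\pi$, then*

$$g'(\chi)\sin\chi>\sin g(\chi). \tag{20}$$

*Proof.* Put $R=(1+\mu^2\tan^2\chi)^{1/2}>1$. From $e^{ig}=R^{-3}(1+i\mu\tan\chi)^3e^{-i\chi}$ we find

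$$g'=\frac{3\mu-1+(3-\mu)(R^2-1)/\mu}{R^2},\qquad \frac{\sin g}{\sin\chi}=\frac{3\mu-1+(3-\mu)(R^2-1)}{R^3}.$$

If $\mu>3$, the first numerator exceeds the second, which is positive by assumption. This gives Eq. (20).

If $\mu\le3$, we subtract:

$$g'-\frac{\sin g}{\sin\chi}=\frac{R-1}{R^3}\Big[3\mu-1+\frac{3-\mu}\mu(R+1)(R-\mu)\Big].$$

The bracket is nondecreasing for $R\ge1$. At $R=1$ it equals $(5\mu^2-9\mu+6)/\mu$, which is positive because the discriminant is $-39$. $\square$

**Lemma 4.** *Let $n\ge3$ or $\mu<3$, and let $\Gamma\ne1$. If $\Gamma>1$, let $\Sigma$ be the whole circle. If $\Gamma<1$, let $\Sigma$ be the complement of the basins of the points $(2j+1)\pi/p$. Then there is a smooth angular coordinate in which $|F'|>1$ on $\Sigma$.*

*Proof.* We first show that $\Sigma$ contains no critical point and that all periodic orbits in it are repelling. The set $\{0,\pi\}$ is forward invariant under $H$. For a periodic orbit outside this set, the modulus of the multiplier is the product of the factors $|g'\sin\chi/\sin g|$ along the orbit.

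For $n\ge3$ each factor exceeds one, since $|\sin n\chi|<n|\sin\chi|$. The point $\pi$ is periodic only for odd $n$, and then its multiplier has modulus $ne^{pcs}$. There are no critical points.

For $n=2$, the points $\pi$ and $\pm\pi/2$ land on $0$. If $1/3<\mu<3$, then $g'>0$ everywhere and $0<g<\pi$ on $(0,\pi/2)$. Lemma 3 thus applies at every periodic point other than $0$.

If $\mu\le1/3$, then $\Gamma\le0$ and $g$ is convex on $[0,\pi/2]$. The set where $g\le0$ is an interval $[0,\chi_0]$ containing the critical point. For $0<|\chi|\le\chi_0$ we have $|H(\chi)|\le|g(\chi)|<|\chi|$. So $[-\chi_0,\chi_0]$ and its shift by $\pi$ lie in the basin of $0$. On $(\chi_0,\pi/2)$ Lemma 3 applies as before.

We now use Mañé's theorem [18]. Let a $C^2$ circle map, not conjugate to an irrational rotation, have a compact forward invariant set without critical points, in which all periodic orbits are hyperbolic and repelling. Then the derivatives of its iterates grow exponentially and uniformly on that set.

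Hence $|(F^N)'|>1$ on $\Sigma$ for some $N$. The normalized arc length of the metric $\sum_{j=0}^{N-1}|(F^j)'|^2d\theta^2$ is the required coordinate. $\square$

Conversely, $F$ has a nonrepelling fixed point if $\Gamma\le1$, and a critical point if $n=2$ and $\mu\ge3$. Thus $F$ is expanding exactly under the conditions of Theorem 2(i).

### E. The attractor and its destruction

*Proof of Theorem 2.* By Eq. (19), eventually $P(U)\subset U$. The image is precompact by parabolic smoothing. So the set $\Lambda$ of points having a two-sided orbit in $U$ is compact and contains all limit sets.

Suppose that $|A_1(0)|\ge\varrho$. Equation (2) gives $|\dot A_1|\le C|A_1|+\epsilon$, so $|A_1(1)|$ is bounded away from zero. By smoothing, the densities $v(1)$ lie in one compact set. Lemma 1 then gives $v(\tau)\in U$.

In each case below we first choose $\delta$ small in terms of $F$, and then go far enough along the sequence (5).

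*(i)* In the coordinate of Lemma 4, $\min|F'|>1$. By Eq. (19), the derivative of $P$ maps the cone $\|du\|\le|d\theta|$ strictly into itself and expands $|d\theta|$ there uniformly. A vector whose image lies outside this cone is contracted by a factor $o(1)$. This is the cone criterion for uniform hyperbolicity with one unstable direction.

To construct the conjugacy, let $(\vartheta_j)_{j\in\mathbb Z}$ be an orbit of $F$, and let $F_j^{-1}$ be the inverse branch taking $\vartheta_{j+1}$ to $\vartheta_j$. Nearby orbits of $P$ are the solutions of

$$\theta_j=F_j^{-1}\big(\theta_{j+1}-f_1(\theta_j,u_j)\big),\qquad u_j=f_2(\theta_{j-1},u_{j-1}).$$

Fix a small $\delta_0$, depending only on $F$. For small $f_1,f_2$ the right-hand side is a contraction, in the supremum norm, of the set of sequences with $|\theta_j-\vartheta_j|\le\delta_0$ and $\|u_j\|\le1$. So exactly one orbit of $P$ follows $(\vartheta_j)$. Only neighboring indices are coupled, so this orbit depends continuously on $(\vartheta_j)$ in the product topology.

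Conversely, the phases of a two-sided orbit of $P$ form a pseudo-orbit of $F$. By contraction of the inverse branches, exactly one orbit of $F$ stays within $\delta_0$ of it. Since $P$ is injective, its two-sided orbits correspond one-to-one to points of $\Lambda$.

We have obtained a continuous bijection from the compact space of two-sided orbits of $F$ onto $\Lambda$, which takes the shift to $P$. It is therefore a conjugacy. Finally, an expanding circle map of degree $-n$ is conjugate to $\theta\mapsto-n\theta$ [19].

*(ii)* Here $|\Gamma|<1$. By Eq. (19), $P$ is a contraction of the part of $U$ over a small interval around each point $(2j+1)\pi/p$. This gives $p$ stable fixed points.

Take an open neighborhood $\mathcal O$ of $\Sigma$, different from the whole circle, on whose closure $|F'|>1$. A fixed iterate of $F$ takes the complement of $\mathcal O$ into the interior of the small intervals. The same then holds for $P$. So an orbit outside the basins has all its phases in $\mathcal O$.

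If an open subset of $U$ missed the basins, it would contain a segment $u=\mathrm{const}$ whose iterates all stay over $\mathcal O$. By the cone estimate, their projections to the $\theta$ axis would grow exponentially and cover the circle. This is a contradiction.

*(iii)* For $\mu>3$ the derivative $g'$ changes sign, so $F$ has folds. If $\Gamma<1$, then $P$ has a stable fixed point as in (ii), whereas the solenoid has none.

Let $\Gamma\ge1$. The function $g$ is concave on $[0,\pi/2]$, with $g(\pi/2)=\pi$ and $g'(\pi/2)<0$. So it increases from $0$ to $\pi$ on some interval $[0,\chi_1]$ with $\chi_1<\pi/2$. By Lemma 3,

$$\ln\tan\frac{|H(\chi)|}2-\ln\tan\frac\chi2$$

increases strictly on $(0,\chi_1)$, starting from $\ln\Gamma\ge0$. Hence $|H(\chi)|>|\chi|$ there. The iterates of the inverse branch $[-\pi,\pi]\to[-\chi_1,\chi_1]$ therefore tend uniformly to $0$.

The map $H$ increases near $\pi/2$ and decreases near $H(\pi/2)=-\pi$. So $H^2$ maps a small interval around $\pi/2$ onto a neighborhood of $0$, reversing orientation. Pull this interval back by a large even number $j$ of inverse steps. The resulting interval is mapped by $H^{j+2}$ onto a neighborhood of itself, with reversed orientation. Since $F$ commutes with rotation by $2\pi/3$, the map $F^N$ has such an interval too, for the even number $N=3(j+2)$.

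The lift of $F^N(\theta)-\theta$ gains $2\pi(2^N-1)$ per turn, yet on this interval it crosses a multiple of $2\pi$ downwards. Thus it has at least $2^N+1$ zeros modulo $2\pi$. The same holds for every uniformly close continuous function of the same degree.

For each $\theta$, the $u$ component of $P^N(\theta,\cdot)$ is a contraction, with a fixed point $u(\theta)$ continuous in $\theta$. The phase of $P^N(\theta,u(\theta))$ is uniformly close to $F^N(\theta)$. So $P^N$ has at least $2^N+1$ fixed points in $\Lambda$. The $N$th iterate of the solenoid has only $2^N-1$. $\square$

### F. Very weak forcing

*Proof of Theorem 3.* We show that the remnant of the old cluster now sets the new phase.

For $n=2$, the number $\gamma$ is the lowest eigenvalue of $-\mathcal A$ on functions with $f(\phi+\pi)=-f(\phi)$, where $\mathcal A=\frac12\partial_\phi^2-x_2\sin2\phi\,\partial_\phi$. Even eigenfunctions solve the Dirichlet problem on $(-\pi/2,\pi/2)$, and odd ones solve it on $(0,\pi)$. We have

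$$\mathcal A\cos\phi=\big(-\tfrac12+2x_2\sin^2\phi\big)\cos\phi,\qquad \mathcal A\sin\phi=\big(-\tfrac12-2x_2\cos^2\phi\big)\sin\phi .$$

Pair these identities with the two positive ground states, using the weight $q_{2,0}$. This shows that the lowest even eigenvalue is below $1/2$ and the lowest odd one is above $1/2$. Thus $\gamma<1/2$, and its eigenfunction $f_0$ is comparable to $\cos\phi$ on $(-\pi/2,\pi/2)$.

Run stage 2 from $q_{1,0}$ with $\epsilon=0$. The transverse part $y$ solves a linear Fokker–Planck equation with drift $-\kappa_2A_2(t)\sin2\phi$. It vanishes at $\pm\pi/2$ and is initially proportional to $\sinh(x_1\cos\phi)$. By the maximum principle it stays positive between these points. Integrating over this interval, we get

$$\frac d{dt}\int yf_0=-\gamma\int yf_0-\kappa_2\big(A_2(t)-r\big)\int yf_0'\sin2\phi .$$

Here $|f_0'\sin2\phi|\le Cf_0$, and $A_2(t)\to r$ exponentially. It follows that

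$$A_1(\tau)=2\int y\cos\phi\ge C^{-1}e^{-\gamma\tau}.$$

Put $\nu=e^{-\gamma\tau}$. By Eq. (15), the transverse part of $S_2(\tau)v$ is $O(\nu)$ for all complex $|\epsilon|\le\nu$. By the Schwarz lemma it differs from its value at $\epsilon=0$ by $O(|\epsilon|)$, which is $o(\nu)$ along our sequence.

So Lemma 2 applies with $\omega=0$. Along any subsequence on which the unforced ratio $A_1(\tau)/\nu$ converges, we have $Z_0=X_0e^{i\theta}$ with $X_0>0$. Then $\zeta=X_0e^{-\beta}e^{i\theta}$, whose argument is $\theta$ for every such subsequence.

Since $\gamma<\lambda$, we have $\tau-t_*\to\infty$, and also $\epsilon\tau\to0$. The argument of Sec. IV C therefore gives Eq. (19) with $F(\theta)=\theta$. Such a map takes each 1-Lipschitz graph $u(\theta)$ to another one, and contracts vertical distances to these graphs. Hence it has an invariant graph that attracts $U$. On this circle $P$ is a homeomorphism, so its entropy is zero. $\square$

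## V. CONCLUSION

We have proved that blinking coupling produces a uniformly hyperbolic Smale–Williams attractor in the full nonlinear Fokker–Planck equation. As the blinking slows down, its basin comes to include all densities whose first order parameter exceeds any given positive level.

For two clusters, the dissolving pattern acts back on the growing one through its second and fourth modes. The single number $\mu$ measures this effect and determines the domain (14). For three or more clusters symmetry removes the effect, and the attractor occurs at all supercritical couplings.

The results are asymptotic. They give no explicit lower bound on $T$, so they do not certify the particular values $T=150$, $\epsilon=0.01$ of Ref. [12]. We have not treated finite ensembles, the boundary of the domain (14), or the limit $\epsilon T\to\infty$. For $\mu>3$ the folds suggest nonuniformly hyperbolic attractors of the kind studied in Ref. [14], whose existence remains open.
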